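\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\E}{\mathbb E}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\x}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\begin{document}

\title{A Randomized $\frac97$-Approximation for Strategic Facility Location\\ on a Circle via Random Cuts and Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A facility is to be placed on a circle so that its total distance to $n$ agents is small and no agent gains in expectation by misreporting. The best approximation ratio known for arbitrary $n$ is $\frac32$, due to Chan, Lin, and Wang (2026). We lower it to $\frac97<1.286$. Our mechanism cuts the circle at a uniformly random point, lists the reports starting from the cut, and returns a random report from the middle third of the list. Its strategyproofness and its guarantee both rest on exact cost formulas in terms of two independent random diameters. The analysis is tight up to an additive $\frac1{112}$, and for four agents the ratio is exactly $\frac54$. We also show that no other distribution over positions in the list guarantees a ratio below $\frac{29}{23}>1.26$ for all $n$.
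\end{abstract}

\section{Introduction}

In strategic facility location, agents report points of a metric space and a mechanism uses the reports to place a facility. Each agent wants the facility close to its own point. The designer wants a small social cost, the sum of the agents' distances, and cannot use payments to discourage lies. Procaccia and Tennenholtz~\cite{PT13} proposed measuring the price of strategyproofness by the worst-case ratio between a mechanism's social cost and the optimum.

On a line or a tree this price is nil, because a median is both optimal and strategyproof. The circle is the simplest network on which the two requirements conflict. There, Schummer and Vohra~\cite{SV02} proved that dictatorships are the only deterministic, onto, strategyproof rules, and a dictatorship has ratio $n-1$. A constant guarantee therefore requires randomization.

Alon et al.~\cite{AFPT09} showed that Random Dictator (RD) has ratio $2-\frac2n$. Meir~\cite{Meir19} introduced the Proportional Circle Distance (PCD) mechanism for odd $n$. Its ratio is $\frac54$ for three agents~\cite{Meir19} and $7-4\sqrt2\approx1.343$ for five~\cite{FM25}, but approaches $2$ for large $n$. Rogowski and Dziubi\'nski~\cite{RD25} proved a bound of $\frac74$ for the equal mixture of RD and PCD. Chan, Lin, and Wang~\cite{CLW26}, whose work is the closest to ours, sharpened this to $\frac32$ and extended it to even $n$ through a variant of PCD called EPCD. They also showed that $\frac32$ is asymptotically tight for their mixture, named MRP, and gave a computer-assisted lower bound of $1.088187\ldots$ for all randomized strategyproof mechanisms. For three agents more is known: Meir~\cite{Meir19} obtained $\frac76$, and a recent automated search by Rogowski and Dziubi\'nski~\cite{RD26} places the optimal ratio in $[1.0591,1.10747]$. To our knowledge, $\frac32$ has remained the best guarantee for general $n$.

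\subsection{Our Results}

We study \emph{cut-and-rank} mechanisms. Such a mechanism opens the circle at a uniformly random point and returns the $J$-th report from the cut, where the rank $J$ is drawn independently of the cut and the reports. We prove that every symmetric distribution of $J$ gives a strategyproof mechanism. RD, PCD, EPCD, and MRP all belong to this family.

Our main result (Theorem~\ref{thm:main}) is that the \emph{Middle Third} ($\MT$) mechanism, which draws the rank uniformly from the middle third of the list, has approximation ratio at most $\frac97$ for every $n$. A profile with fourteen agents has ratio $\frac{143}{112}=\frac97-\frac1{112}$, so the analysis loses less than $0.01$. For $n=4$ we determine the ratio exactly, namely $\frac54$. Finally, every cut-and-rank mechanism has ratio at least $\frac{29}{23}$ when $14$ divides $n$ (Theorem~\ref{thm:lower}). Thus another choice of ranks could improve our uniform bound by less than $0.025$. Table~\ref{tab:bounds} compares the guarantees.

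\begin{table}[ht]
\centering
\caption{Upper bounds for randomized strategyproof mechanisms on the circle.}
\label{tab:bounds}
\begin{tabular}{lll}
\toprule
Agents & Earlier bound & This paper\\
\midrule
$n=4$ & $1.5$ \cite{AFPT09,CLW26} & $5/4=1.25$\\
$n=5$ & $7-4\sqrt2\approx1.343$ \cite{FM25} & $9/7\approx1.286$\\
arbitrary $n$ & $1.5$ \cite{CLW26} & $9/7\approx1.286$\\
\bottomrule
\end{tabular}
\end{table}

The choice of ranks addresses the weaknesses of RD and PCD together. RD uses all ranks, so it may select an outlier at an end of the list. PCD uses only the median rank, so a single distant agent lying between two balanced groups can be selected too often. Mixing the two halves each loss. In contrast, $\MT$ never selects from a group of at most $n/3$ agents at an end of the list, and it gives no rank a probability above $3/n$. Chan et al.~\cite{CLW26} suggested that going below $\frac32$ might call for probabilities that are nonlinear in the gaps between reports. The probabilities of $\MT$ are linear in these gaps.

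The analyses in \cite{RD25,CLW26} compare the circle with a line obtained from one fixed cut. We instead draw two independent random diameters and express all costs exactly through the numbers of agents in the four resulting arcs. Strategyproofness can be read off from one of these formulas. The approximation guarantee becomes the claim that a function of the two diameters has nonnegative mean. We bound this function from below by an inner product $\langle v,v'\rangle$, where $v$ depends only on one diameter and $v'$ depends in the same way on the other. By independence, the mean of the inner product is a squared norm. The argument does not depend on the parity of $n$, and every step can be checked by hand.

\subsection{Other Related Work}

We mention the work nearest to our mechanism and method. The survey~\cite{survey} covers the wider area.

\paragraph{Characterizations.}
Moulin~\cite{Moulin80} described the strategyproof rules for single-peaked preferences on a line, which include all order statistics. Dokow et al.~\cite{DFMN12} showed that on long discrete cycles, onto strategyproof rules are close to dictatorial, in parallel with the continuous result of~\cite{SV02}.

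\paragraph{Random ranks and random coordinates.}
Order statistics of random rank have been used on the line, by Aziz et al.~\cite{ALSW22} for proportional fairness and by Kanellopoulos and Voudouris~\cite{KV24} for obnoxious facilities. In the plane, Barak~\cite{Barak26} takes the coordinate-wise median after a random rotation. Each of these mechanisms is a lottery over strategyproof rules. Ours is not: with the cut fixed, an agent may profit from reporting across it, and truthfulness appears only after averaging over the cut.

\paragraph{Tools.}
Two ingredients of our proof are standard. One is the representation of the circle metric as an average of cut metrics; see~\cite{DL97}. The other is to prove that a quadratic form is nonnegative on nonnegative vectors by splitting it into a positive semidefinite part and an entrywise nonnegative part; see~\cite{Diananda62}.

\section{Preliminaries}\label{sec:model}

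Let $G=\mathbb R/\mathbb Z$ be the circle of length $1$, with coordinates increasing clockwise, and let $d(x,y)$ be the length of a shortest arc joining $x$ and $y$. We write $[n]=\{1,\dots,n\}$ and $(u)_+=\max\{u,0\}$. A randomized mechanism $f$ maps each profile $\x=(x_1,\dots,x_n)\in G^n$ to a distribution on $G$. It is \emph{strategyproof} if
\[
\E_{Y\sim f(\x)}\,d(x_i,Y)\le \E_{Y\sim f(x_i',\x_{-i})}\,d(x_i,Y)
\qquad\text{for all }\x\in G^n,\ i\in[n],\ x_i'\in G.
\]
It is \emph{anonymous} if it ignores the order of the agents, \emph{neutral} if it commutes with rotations and reflections, and \emph{peaks-only} if it always returns a reported point.

The social cost of a point $y$ is $\SC(\x,y)=\sum_i d(x_i,y)$. We put $\OPT(\x)=\min_y\SC(\x,y)$ and $\SC(\x,f(\x))=\E_{Y\sim f(\x)}\SC(\x,Y)$. The mechanism has \emph{approximation ratio} at most $\rho$ if $\SC(\x,f(\x))\le\rho\,\OPT(\x)$ for all $\x$.

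\paragraph{Randomized mechanisms.}
Let $\pi$ be a probability distribution on $[n]$ that does not depend on the reports. We call it \emph{symmetric} if $\pi_j=\pi_{n+1-j}$ for all $j$.

\begin{mechanism}[Cut-and-Rank ($\CR_\pi$)]
Draw a cut point uniformly from $G$ and, independently, a rank $J\sim\pi$. List the reports, with multiplicity, in clockwise order starting from the cut point. Return the $J$-th report in the list.
\end{mechanism}

Almost surely the cut point is not a report, so the output is well defined. Let $z_1,\dots,z_n$ be the reports in clockwise order and let $\ell_i$ be the gap from $z_i$ to $z_{i+1}$, with indices modulo $n$ and $\sum_i\ell_i=1$. The copy $z_i$ has rank $j$ exactly when the cut falls in gap $i-j$. It is therefore selected with probability $\sum_j\pi_j\ell_{i-j}$. A uniform $\pi$ gives probability $\frac1n$, which is RD. For $n=2k+1$, the rank $k+1$ gives $\ell_{i+k}$, which is PCD. For $n=2k$, a fair choice between the ranks $k$ and $k+1$ gives $\frac12(\ell_{i+k-1}+\ell_{i+k})$, which is EPCD.

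\begin{mechanism}[Middle Third ($\MT$)]
Run Cut-and-Rank with $J=\lceil nU\rceil$, where $U$ is uniform on $[\frac13,\frac23]$.
\end{mechanism}

The rank distribution of $\MT$ is symmetric. It will be convenient to give every report \emph{weight} $\frac3n$, so that each third of the list has weight $1$. We then describe $\pi$ by the nondecreasing function $g$ with $g(3k/n)=\Pr[J\le k]$ for $k=0,\dots,n$. For $\MT$ we have
\begin{equation}\label{eq:g}
g(u)=\min\{(u-1)_+,\,1\},
\end{equation}
and we use this formula for all real $u\ge0$.

\section{Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:main}
For every $n$, the mechanism $\MT$ has approximation ratio at most $\frac97$ on the circle. It is strategyproof, anonymous, neutral, and peaks-only.
\end{theorem}

Anonymity, the peaks-only property, and invariance under rotations hold by construction. A reflection reverses the list, so neutrality follows from the symmetry of the rank distribution. Before turning to the remaining claims, we show that the constant $\frac97=\frac{144}{112}$ is close to the true ratio of $\MT$.

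\begin{proposition}[Near-tightness]\label{prop:tight}
If $14$ divides $n$, then the approximation ratio of $\MT$ is at least $\frac{143}{112}$.
\end{proposition}

\begin{proof}
Let $n=14k$. Place $5k$ agents at $-\frac14$, $6k$ at $0$, and $3k$ at $\frac14$. These three points have social costs $3k$, $2k$, and $4k$. The probabilities that $J\le3k$, $J\le5k$, and $J\le8k$ are $0$, $\frac1{14}$, and $\frac{10}{14}$. For a cut in $(\frac14,\frac34)$, $(-\frac14,0)$, or $(0,\frac14)$, the point $-\frac14$ is therefore selected with probability $\frac1{14}$, $\frac1{14}$, or $\frac{10}{14}$, respectively, and the point $\frac14$ with probability $0$, $\frac9{14}$, or $0$. The overall probabilities of these two points are $\frac{13}{56}$ and $\frac9{56}$. The expected social cost is $2k+\frac{13}{56}k+\frac9{56}\cdot2k=\frac{143}{112}\cdot2k$.
\end{proof}

\subsection{Setup}\label{subsec:setup}

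This subsection applies to $\CR_\pi$ for any symmetric $\pi$. Fix a profile $\x$ and an arbitrary reference point, and rotate the circle so that this point is $0$. Let $Y\sim\CR_\pi(\x)$, and let $\mu(I)$ be the total weight of the reports in an arc $I$.

For $\sigma\in(0,\frac12)$, let $T_\sigma=(\sigma,\sigma+\frac12)$. This is the side of the diameter through $\sigma$ that does not contain $0$. Apart from finitely many $\sigma$, this diameter separates two given points exactly when one of its ends lies on a fixed shortest arc between them. Hence
\begin{equation}\label{eq:cuts}
d(x,y)=\int_0^{1/2}\bigl|\one[x\in T_\sigma]-\one[y\in T_\sigma]\bigr|\,d\sigma .
\end{equation}
The \emph{state} of the diameter records how the antipode of $0$ splits the weight of $T_\sigma$:
\[
\xi(\sigma)=\Bigl(\mu\bigl((\sigma,\tfrac12]\bigr),\ \mu\bigl((\tfrac12,\sigma+\tfrac12)\bigr)\Bigr).
\]
More generally, we call any point of $[0,\infty)^2$ a state. A pair of states $\xi=(a,b)$, $\xi'=(a',b')$ is \emph{admissible} if $a\ge a'$ and $b\le b'$. For such a pair define
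\[
w=a+b,\qquad w'=a'+b',\qquad S=w+w',\qquad q=a'+b,
\]
so that $0\le q\le\min\{w,w'\}$, and put
\begin{equation}\label{eq:K}
K=(3-S)\bigl(g(S-q)+g(q)\bigr)-(w-w')\bigl(g(w-q)-g(w'-q)\bigr).
\end{equation}
The subtracted product is nonnegative because $g$ is nondecreasing.

Now let $\sigma,\tau$ be independent and uniform on $(0,\frac12)$, and let $s=\min\{\sigma,\tau\}$ and $s'=\max\{\sigma,\tau\}$. The pair $\xi(s),\xi(s')$ is admissible. All expectations involving $S$, $q$, or $K$ refer to this random pair. Almost surely, $s<s'$ and neither diameter meets a report. Then the three consecutive arcs
\begin{equation}\label{eq:arcs}
(s,s'),\qquad (s',s+\tfrac12),\qquad (s+\tfrac12,s'+\tfrac12)
\end{equation}
have weights $w-q$, $q$, and $w'-q$, for a total of $S-q$. Up to endpoints, the first two form $T_s$ and the last two form $T_{s'}$. None of them contains $0$.

\begin{lemma}[Two-diameter identities]\label{lem:identities}
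For every symmetric $\pi$,
\begin{align}
\E\,d(0,Y)&=\tfrac14\,\E\bigl[g(S-q)+g(q)\bigr],\label{eq:dist}\\
\SC(\x,0)&=\tfrac n{12}\,\E[S],\label{eq:ref}\\
\E\,\SC(\x,Y)-\SC(\x,0)&=\tfrac n{12}\,\E[K].\label{eq:excess}
\end{align}
\end{lemma}

\begin{proof}
Suppose that the cut point is an endpoint of an arc $I$, and that neither endpoint is a report. The reports in $I$ then form an initial or a final segment of the list. Since $\pi$ is symmetric, in both cases the facility lies in $I$ with conditional probability $g(\mu(I))$.

Generate the cut point by drawing $\tau$ and choosing one of $\tau$ and $\tau+\frac12$ with a fair coin. Let $p(\sigma,\tau)$ be the probability that $Y\in T_\sigma$, given $\sigma$ and $\tau$. A cut at $s'$ splits $T_s$ into the first two arcs of \eqref{eq:arcs}. For a cut at $s'+\frac12$, we view $T_s$ as the union of all three arcs with the third removed. This gives the first equation below. The second follows in the same way from the cuts at $s+\frac12$ and $s$:
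\begin{align*}
2p(s,s')&=\bigl[g(w-q)+g(q)\bigr]+\bigl[g(S-q)-g(w'-q)\bigr],\\
2p(s',s)&=\bigl[g(w'-q)+g(q)\bigr]+\bigl[g(S-q)-g(w-q)\bigr].
\end{align*}
By \eqref{eq:cuts}, $\E\,d(0,Y)=\frac12\E\,p(\sigma,\tau)=\frac14\E[p(s,s')+p(s',s)]$, which is \eqref{eq:dist}.

Summing \eqref{eq:cuts} over the agents gives
\[
\SC(\x,y)=\frac n3\int_0^{1/2}\Bigl(\mu(T_\sigma)+\bigl(3-2\mu(T_\sigma)\bigr)\one[y\in T_\sigma]\Bigr)d\sigma .
\]
For $y=0$ this is $\frac n6\E\,\mu(T_\sigma)=\frac n{12}\E[S]$. It also shows that the left side of \eqref{eq:excess} equals
\[
\frac n{12}\,\E\bigl[(3-2w)\,p(s,s')+(3-2w')\,p(s',s)\bigr].
\]
Substituting the two formulas for $p$ turns the expression in brackets into $K$.
\end{proof}

\begin{lemma}[Strategyproofness]\label{lem:sp}
For every symmetric $\pi$, the mechanism $\CR_\pi$ is strategyproof.
\end{lemma}

\begin{proof}
Take an agent's true location as the reference point. Whatever the agent reports, its expected cost is given by \eqref{eq:dist}, evaluated on the reported profile. A truthful report lies in none of the arcs \eqref{eq:arcs}. Any other report can therefore only increase $q$ and $S-q$, and $g$ is nondecreasing.
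\end{proof}

\subsection{Reduction to a Pointwise Inequality}\label{subsec:reduction}

For the rest of Section~\ref{sec:upper}, $g$ is given by \eqref{eq:g}. By Lemma~\ref{lem:identities}, we must show that
\[
M:=\tfrac27S-K
\]
has nonnegative mean. The function $M$ itself takes negative values, for instance at $\xi=(1,0)$, $\xi'=(0,1)$. We will bound it below by a function whose mean is a sum of squares.

Call a state $(a,b)$ of weight $w=a+b$ \emph{light} if $w\le1$, \emph{medium} if $1<w<\frac32$, and \emph{heavy} if $w\ge\frac32$. Let
\[
\lambda(w)=1.2-0.5w,\qquad \nu(w)=1.2w(w-0.9),\qquad \eta(e)=0.74-e,\qquad \kappa(e)=0.12+1.2e,
\]
where, as everywhere below, decimals denote exact rational numbers. Define
\begin{equation}\label{eq:features}
\bigl(\psi(a,b),\,\varphi(a,b)\bigr)=
\begin{cases}
\bigl(\lambda(w)(a-b),\ \nu(w)-\min\{a,b\}\bigr)&\text{for light states},\\[1mm]
\bigl(\eta(w-1)\,\frac{a-b}{w},\ \kappa(w-1)\bigr)&\text{for medium states},\\[1mm]
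(0,0)&\text{for heavy states},
\end{cases}
\end{equation}
and
\[
R:=\psi(\xi)\psi(\xi')+\varphi(\xi)\varphi(\xi').
\]
The constants were fitted to make the next lemma true and have no further significance.

\begin{lemma}[Pointwise domination]\label{lem:key}
Every admissible pair of states satisfies $M\ge R$.
\end{lemma}

\subsection{Proof of the Pointwise Inequality}\label{subsec:pointwise}

Replacing the pair $(a,b),(a',b')$ by $(b',a'),(b,a)$ preserves admissibility, $q$, $M$, and $R$, and it exchanges $w$ and $w'$. We may thus assume throughout that
\[
w\ge w'.
\]
Lemmas~\ref{lem:heavy}--\ref{lem:mixed} cover the four possible cases and together prove Lemma~\ref{lem:key}. Whenever we assert without comment that a quadratic in one variable is positive, it has a positive leading coefficient and a negative discriminant. We also use the following consequence of Taylor's theorem: if $h''\ge c>0$ on an interval containing $t_0$, then on that interval
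\begin{equation}\label{eq:taylor}
h\ge h(t_0)-\frac{h'(t_0)^2}{2c}.
\end{equation}

\begin{lemma}[A heavy state]\label{lem:heavy}
If $\xi$ is heavy, then $K\le(\frac32-w')_+\,w'$ and $M\ge R$.
\end{lemma}

\begin{proof}
Here $R=0$. If $S\ge3$, then $K\le0$ and both claims hold. Otherwise $w-w'\ge3-S>0$, so
\[
K\le(3-S)\bigl[g(S-q)-g(w-q)+g(q)+g(w'-q)\bigr].
\]
By \eqref{eq:g}, we have $g(S-q)-g(w-q)\le\min\{w',1\}$ and $g(q)+g(w'-q)\le(w'-1)_+$. Hence $K\le(3-S)w'\le(\frac32-w')w'$. As $S\ge\frac32+w'$, it follows that $M\ge\frac37-\frac{17}{14}w'+w'^2>0$.
\end{proof}

\begin{lemma}[Two medium states]\label{lem:medium}
If $\xi$ and $\xi'$ are medium, then $M\ge R$.
\end{lemma}

\begin{proof}
Write $w=1+e$, $w'=1+e'$, and $u=e+e'<1$. Let $\eta,\kappa$ and $\eta',\kappa'$ be the values of the corresponding functions at $e$ and $e'$. Since $\eta\eta'>0$ and $w\ge w'$,
\[
\psi(\xi)\psi(\xi')=\eta\eta'\Bigl(1-\frac{2b}w\Bigr)\Bigl(\frac{2a'}{w'}-1\Bigr)\le\eta\eta'\Bigl(\frac{2q}{w'}-1\Bigr).
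\]
Dropping the subtracted product in \eqref{eq:K} and using $g(z)\le(z-1)_+$, we obtain
\[
M-R\ge\tfrac27(2+u)-(1-u)\bigl[(1+u-q)_++(q-1)_+\bigr]-\eta\eta'\Bigl(\frac{2q}{w'}-1\Bigr)-\kappa\kappa'.
\]
The right side is concave in $q\in[0,w']$, so it is enough to check the two endpoints. We have
\[
\eta\eta'=0.5476-0.74u+ee',\qquad \kappa\kappa'=0.0144+0.144u+1.44ee',\qquad ee'\le u^2/4 .
\]
The values at $q=0$ and $q=w'$ are therefore, respectively,
\begin{align*}
\tfrac27(2+u)-1+u^2+0.5332-0.884u-0.44ee'&\ge0.104-0.599u+0.89u^2>0,\\
\tfrac27(2+u)-u+u^2-0.562+0.596u-2.44ee'&\ge0.0094-0.119u+0.39u^2>0.\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Two light states]\label{lem:light}
If $\xi$ and $\xi'$ are light, then $M\ge R$.
\end{lemma}

\begin{proof}
In this case $K=(3-S)(S-q-1)_+$, so we need the two bounds
\begin{equation}\label{eq:twobounds}
R\le\tfrac27S\qquad\text{and}\qquad R\le\tfrac27S-(3-S)(S-1)+(3-S)q .
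\end{equation}
Let $\lambda,\nu$ and $\lambda',\nu'$ be the values at $w$ and $w'$, and put $m=\min\{a,b\}$ and $m'=\min\{a',b'\}$.

\emph{The first bound.} By the AM--GM inequality, it suffices to show that $\psi^2+\varphi^2\le\frac47w$ for each light state. The quantity $\psi^2+\varphi^2=\lambda^2(w-2m)^2+(\nu-m)^2$ is convex in $m\in[0,w/2]$. At $m=w/2$ it equals $w$ times
\[
w(1.58-1.2w)^2\le\frac{4\cdot1.58^3}{27\cdot1.2}<\frac12 .
\]
At $m=0$ it equals $w$ times $2.6064w-3.792w^2+1.69w^3$. With $y=w-\frac12\le\frac12$, this cubic is
\[
0.56645+0.0819y-1.257y^2+1.69y^3\le0.56645+0.0819y-0.412y^2<0.571<\tfrac47 .
\]

\emph{The second bound.} We first reduce to $q=0$. Since $0\le m\le b$ and $0\le m'\le a'$,
\begin{align*}
R&=\lambda\lambda'(w-2b)(2a'-w')+(\nu-m)(\nu'-m')\\
&\le \nu\nu'-ww'\lambda\lambda'+\bigl(2w\lambda\lambda'+(-\nu)_+\bigr)a'+\bigl(2w'\lambda\lambda'+(-\nu')_+\bigr)b+(1-4\lambda\lambda')a'b .
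\end{align*}
The last term is nonpositive because $\lambda,\lambda'\ge0.7$. From $w\lambda\le0.7$ we get $2w\lambda\lambda'\le0.7(2.4-w')\le2-w'$. Also $(-\nu)_+\le1-w$, because $1-w+\nu=1-2.08w+1.2w^2>0$. Thus the coefficient of $a'$ is at most $3-S$, and the same argument applies to the coefficient of $b$. This gives $R\le\nu\nu'-ww'\lambda\lambda'+(3-S)q$.

With $P=ww'$, it remains to prove the nonnegativity of
\[
F:=\tfrac27S-(3-S)(S-1)+ww'\lambda\lambda'-\nu\nu'
=S^2-\tfrac{26}7S+3+P\,(0.2736+0.696S-1.19P).
\]
For fixed $S$ this is concave in $P$, and $P$ takes its extreme values when $w'=0$, $w=1$, or $w=w'$. If $w'=0$, then $S\le1$ and $F=\frac27S+(3-S)(1-S)\ge0$. If $w=1$, then $F\ge0.285-0.745w'+0.506w'^2>0$. If $w=w'=t$, then $F$ equals
\[
h(t)=3-\tfrac{52}7t+4.2736t^2+1.392t^3-1.19t^4 .
\]
On $[0,1]$ we have $h''(t)=8.5472+8.352t-14.28t^2\ge2.6$. Moreover $h(0.9)>0.0099$ and $|h'(0.9)|<0.18$. By \eqref{eq:taylor}, $h\ge0.0099-0.18^2/5.2>0$. This establishes \eqref{eq:twobounds}.
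\end{proof}

The last case will reduce to three polynomials $Q_i(e,t)=A_i(t)e^2-B_i(t)e+C_i(t)$, with the following coefficients:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
i&A_i&B_i&C_i\\ \hline
1&1.624&\frac57+0.036-1.096t+0.94t^2&\frac27(1+t)-0.9824t+0.486t^2\\
2&3.6-t&\frac57+0.656-1.836t+0.94t^2&\frac27(1+t)-0.9824t+0.486t^2\\
3&1&\frac{12}7-3.496t+1.94t^2&\frac27(1+t)-0.7584t+0.226t^2
\end{array}
\]

\begin{lemma}[Three polynomials]\label{lem:poly}
For every real $e$, we have $Q_1(e,t)>0$ and $Q_2(e,t)>0$ when $t\in[0,1]$, and $Q_3(e,t)>0$ when $t\in[\frac13,1]$. In addition, $Q_3(t,t)>0$ when $t\in[0,\frac12]$.
\end{lemma}

\begin{proof}
The minimum of $Q_i$ over $e$ is $\Delta_i=C_i-B_i^2/(4A_i)$. On $[0,1]$, each $B_i$ is positive and convex, and each $A_i$ is positive and affine. The function $(x,y)\mapsto x^2/y$ is convex and increasing in $x$ on the positive quadrant, so $B_i^2/A_i$ is convex. The leading coefficient of $C_i$ is less than $\frac12$, and hence $\Delta_i(t)-t^2/2$ is concave. On any interval $[t_1,t_2]\subseteq[0,1]$ we therefore have
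\[
\Delta_i\ge\min\{\Delta_i(t_1),\Delta_i(t_2)\}-(t_2-t_1)^2/8 .
\]
Direct evaluation gives the following values, rounded down:
\[
\begin{array}{c|cccccc}
t&0&1/3&0.5&0.7&0.9&1\\ \hline
\Delta_1&0.1990&0.0706&0.0294&0.0058&0.0098&0.0206\\
\Delta_2&0.1553&0.0505&0.0207&0.0105&0.0310&0.0533\\
\Delta_3& &0.0071&0.0549&0.0537&0.0385&0.0327
\end{array}
\]
The correction $(t_2-t_1)^2/8$ is $\frac1{72}$ on $[0,\frac13]$ and at most $0.005$ between any two later consecutive points. This proves the first statement.

For the second, let $h(t)=Q_3(t,t)=\frac27-(\frac{10}7+0.7584)t+4.722t^2-1.94t^3$. On $[0,\frac12]$ we have $h''\ge3.6$, while $h(0.28)>0.0009$ and $|h'(0.28)|<0.002$. Now \eqref{eq:taylor} gives $h>0$.
\end{proof}

\begin{lemma}[A medium and a light state]\label{lem:mixed}
If $\xi$ is medium and $\xi'$ is light, then $M\ge R$.
\end{lemma}

\begin{proof}
Write $w=1+e$ and $w'=t$, where $0<e<\frac12$ and $0\le t\le1$. Abbreviate $\eta=\eta(e)$, $\kappa=\kappa(e)$, $\lambda=\lambda(t)$, and $\nu=\nu(t)$. The first three are positive, and
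\begin{equation}\label{eq:products}
\begin{aligned}
\eta\lambda&=0.888-1.2e-0.37t+0.5et,\\
-\kappa\nu&=t\,(0.1296+1.296e-0.144t-1.44et).
\end{aligned}
\end{equation}
As $0\le q\le t\le 1$, we have $g(q)=g(t-q)=0$, $g(w-q)=(e-q)_+$, and $g(S-q)\le e+t-q$. Also,
\[
\psi(\xi)\psi(\xi')=\eta\lambda\Bigl(1-\frac{2b}w\Bigr)(2a'-t)\le\eta\lambda\Bigl(2a'+\frac{2bt}w-t\Bigr).
\]
Consequently $M-R\ge D(a',b)$, where, with $q=a'+b$,
\begin{align*}
D(a',b)={}&\tfrac27(1+e+t)-(2-e-t)(e+t-q)+(1+e-t)(e-q)_+\\
&-\eta\lambda\Bigl(2a'+\frac{2bt}w-t\Bigr)-\kappa\nu+\kappa\min\{a',t-a'\}.
\end{align*}

Fix $e$ and $t$, and regard $D$ as a function on the triangle $a',b\ge0$, $a'+b\le t$. It is concave on each side of the line $a'+b=e$, so its minimum is attained at a vertex of one of the pieces. Since $t\le w$, we have $D(0,t)\ge D(t,0)$. It remains to check $(0,0)$ and $(t,0)$ and, when $e<t$, also $(0,e)$ and $(e,0)$. Note that the first line of $D$ has slope $1-2e$ in $q$ for $q<e$, and slope $2-e-t$ for $q>e$.

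\emph{The vertex $(0,0)$.} Expanding with \eqref{eq:products} and applying Lemma~\ref{lem:poly}, we find
\[
D(0,0)=2e^2-\bigl(\tfrac57-1.096t+0.94t^2\bigr)e+C_1(t)=Q_1(e,t)+0.036e+0.376e^2>0 .
\]

\emph{The vertex $(0,e)$, for $e<t$.} We have $t\lambda\le0.7$. Since $e\le\frac12$, we also have $\eta/w\le0.74-1.16e$. Hence
\[
D(0,e)=D(0,0)+e\Bigl(1-2e-\frac{2t\lambda\eta}w\Bigr)\ge D(0,0)-0.036e-0.376e^2=Q_1(e,t)>0 .
\]

\emph{The vertex $(e,0)$, for $e\le t/2$.} Here
\[
D(e,0)=D(0,0)+e\,(1-2e-2\eta\lambda+\kappa)=Q_2(e,t)>0 .
\]

\emph{The vertex $(t,0)$ for $e<t$, and the vertex $(e,0)$ for $t/2<e<t$.} In these respective ranges,
\[
D(t,0)=Q_3(e,t)\qquad\text{and}\qquad D(e,0)=Q_3(e,t)-(t-e)\theta,
\]
where
\[
\theta=(2-e-t)-2\eta\lambda-\kappa=0.104+0.2e-0.26t-et .
\]
Suppose first that $t\ge\frac13$. Then $Q_3(e,t)>0$ by Lemma~\ref{lem:poly}. If moreover $e>t/2$, then $e>\frac16$ and
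\[
\theta=0.104-0.26t-e(t-0.2)\le0.104-\tfrac{0.26}3-\tfrac1{45}<0 .
\]
So both values are positive. Suppose next that $t<\frac13$. We use the identity
\[
Q_3(e,t)=Q_3(t,t)+(t-e)\bigl(B_3(t)-t-e\bigr).
\]
Since $B_3(t)\ge B_3(\frac13)>0.76$ and $e<t$,
\[
B_3(t)-t-e\ge0.76-2t\ge0.104-0.06t\ge\max\{\theta,0\}.
\]
Both values are thus at least $Q_3(t,t)$, which is positive by Lemma~\ref{lem:poly}.

\emph{The vertex $(t,0)$, for $t\le e$.} Now
\begin{align*}
D(t,0)&=Q_3(e,t)+(1+e-t)(e-t)\\
&=Q_3(e,e)+(e-t)\Bigl[1.7584-\tfrac27-2.722e+1.94e^2-(1.226-1.94e)\,t\Bigr].
\end{align*}
Because $t\le e<\frac12$, the bracket is at least $1.47-3.948e+3.88e^2>0$. Finally, $Q_3(e,e)>0$ by Lemma~\ref{lem:poly}.
\end{proof}

This completes the proof of Lemma~\ref{lem:key}, and the main theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Strategyproofness is a case of Lemma~\ref{lem:sp}. For the approximation ratio, take an optimal location as the reference point. The function $R$ is symmetric in its two states, so its value at $\xi(s),\xi(s')$ equals its value at $\xi(\sigma),\xi(\tau)$. The latter two states are independent and identically distributed. By Lemma~\ref{lem:key},
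\[
\tfrac27\,\E[S]-\E[K]\ \ge\ \E[R]=\bigl(\E\,\psi(\xi(\sigma))\bigr)^2+\bigl(\E\,\varphi(\xi(\sigma))\bigr)^2\ \ge\ 0 .
\]
Identities \eqref{eq:ref} and \eqref{eq:excess} now give $\SC(\x,\MT(\x))-\OPT(\x)\le\frac27\OPT(\x)$.
\end{proof}

\subsection{Four Agents}

The general lower bound of~\cite{CLW26} uses four agents, which makes this case of separate interest. For $n=4$, the mechanism $\MT$ chooses rank $2$ or $3$ with equal probability. It thus coincides with the mechanism EPCD of~\cite{CLW26}, run without RD. Our method gives its exact ratio.

\begin{proposition}\label{prop:four}
For $n=4$, the approximation ratio of $\MT$ is exactly $\frac54$.
\end{proposition}

\begin{proof}
All weights are multiples of $\frac34$. Let $\chi(\frac34,0)=1$, $\chi(0,\frac34)=-1$, and $\chi=0$ on all other states. We claim that $\frac14S-K\ge\frac38\chi(\xi)\chi(\xi')$ for every admissible pair with such coordinates. As before, assume $w\ge w'$.

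If $w\ge\frac32$, the right side is zero. By Lemma~\ref{lem:heavy}, either $K\le0$, or the left side is at least $\frac14(\frac32+w')-(\frac32-w')w'=(w'-\frac12)(w'-\frac34)$. This product is nonnegative at multiples of $\frac34$. If $w\le\frac34$ and $w'=0$, then $K=0$ and the right side is again zero. If $w=w'=\frac34$, then $K=0$ for equal states and $K=\frac34$ for distinct states, and the claim holds with equality. Taking expectations as in the proof of Theorem~\ref{thm:main} gives the upper bound.

On the profile $(-\frac14,0,0,\frac14)$, the optimum is $\frac12$. Each outer report has social cost $1$ and is selected with probability $\frac18$. The expected social cost is $\frac58$, so the bound is attained.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We now show that little can be gained by changing the rank distribution. This bound concerns cut-and-rank mechanisms only, and it does not improve the lower bound of~\cite{CLW26} for arbitrary mechanisms.

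\begin{theorem}\label{thm:lower}
Let $n$ be a multiple of $14$. For every distribution $\pi$ on $[n]$, the approximation ratio of $\CR_\pi$ is at least $\frac{29}{23}$.
\end{theorem}

\begin{proof}
Reversing $\pi$ has the same effect on the social cost as reflecting the profile, so it does not change the approximation ratio. The expected social cost is linear in $\pi$. Averaging $\pi$ with its reversal therefore cannot increase the ratio, and we may assume that $\pi$ is symmetric.

Let $n=14k$. Place $5k$ agents at $-\frac3{14}$, $7k$ at $0$, and $2k$ at $\frac4{14}$. These points have social costs $\frac{35}{14}k$, $\frac{23}{14}k$, and $\frac{63}{14}k$. Put $u=\Pr[J\le5k]$ and $v=\Pr[J\le2k]$. By symmetry, $\Pr[J\le7k]=\frac12$. Conditional on the arc containing the cut, the outer points are selected with the following probabilities:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
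\text{arc}&\text{length}&\Pr[Y=-\frac3{14}]&\Pr[Y=\frac4{14}]\\ \hline
(\frac4{14},\frac{11}{14})&\frac7{14}&u&v\\
(-\frac3{14},0)&\frac3{14}&u&\frac12-u\\
(0,\frac4{14})&\frac4{14}&\frac12-v&v
\end{array}
\]
Hence the expected social cost is
\[
\frac k{14}\left(23+12\cdot\frac{2+10u-4v}{14}+40\cdot\frac{\frac32-3u+11v}{14}\right)=\frac k{14}\,(29+28v)\ge\frac{29}{14}k,
\]
while the optimum is at most $\frac{23}{14}k$.
\end{proof}

\section{Conclusion}

A uniformly random cut followed by a random rank from the middle third gives a strategyproof $\frac97$-approximation on the circle for any number of agents. Together with the lower bound of~\cite{CLW26}, this places the best guarantee valid for all $n$ between $1.088187\ldots$ and $\frac97$. Among cut-and-rank mechanisms, it lies between $\frac{29}{23}$ and $\frac97$.

The optimal ratio for unrestricted mechanisms remains open. By Theorem~\ref{thm:lower}, a uniform guarantee of $\frac54$ would require leaving the cut-and-rank family. The three-agent mechanisms of~\cite{Meir19,RD26} show that such ratios are attainable for $n=3$. It would be interesting to know whether a rank distribution that depends on the gaps can achieve them for all $n$ while remaining strategyproof.

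\end{document}
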